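\documentclass{amsart}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Pow}{\mathbb{P}}
\newcommand{\Pfin}{\mathbb{P}_{\mathrm{fin}}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[The Power-Set Construction for Semigroups]
      {The Power-Set Construction for Finite and Cancellative Semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{power semigroups, global isomorphism, linear monads.}

\begin{abstract}
We consider the question of Tamura and Shafer of whether a semigroup can be
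recovered from the semigroup of its subsets.
For \emph{finite} semigroups the answer is negative: there are two non-isomorphic
semigroups with $73$~elements whose power semigroups are isomorphic.
For \emph{cancellative} semigroups it is positive, even if only one of the two
semigroups is known to be cancellative, and even if only finite subsets are used.
\end{abstract}

\maketitle

\section{Introduction}

The non-empty subsets of a semigroup~$S$ form a semigroup~$\Pow S$ under
elementwise multiplication. In language theory this construction accounts for
non-determinism and for projections. In algebra it has been studied for its own
sake since the 1960s. One of the oldest questions about it, which goes back to
Tamura and Shafer~\cite{TS67}, is whether it loses information:
does $\Pow S \cong \Pow T$ imply $S \cong T$?
The difficulty is that an isomorphism $\Pow S \to \Pow T$ only has to respect the
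product. It need not respect inclusion, and it need not map singletons to singletons.

Mogiljanskaja~\cite{Mog73} found a counterexample consisting of infinite semigroups.
On the other hand, the implication holds within many classes, among them
groups~\cite{Sha67}, semilattices~\cite{Kob84}, and Clifford semigroups~\cite{GZ14}.
Two natural cases have resisted (see~\cite{Tri25} for a discussion).
The first is that of \emph{finite} semigroups.
The second is that of \emph{cancellative} ones, where one also asks the question for
the semigroup $\Pfin S$ of non-empty finite subsets.
Tringali~\cite{Tri25} gave a positive answer for cancellative semigroups that are
commutative. Liu and Tringali~\cite{LT26} proved that $\Pow S \cong \Pow T$ implies
$S \cong T$ if $S$~is a group and $T$~is an arbitrary semigroup.
They obtained the same statement for~$\Pfin$ when $S$~is an additive subgroup of the
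rationals, using the theorem of Evertse, Schlickewei, and Schmidt on unit equations.
To the best of our knowledge, the finite case and the general cancellative case
have remained open.

In this article we settle both. Finite semigroups are \emph{not} determined by their
power semigroups, and the number of semigroups sharing one power semigroup can be
superpolynomial in their size.
Cancellative semigroups \emph{are} determined, among all semigroups, both by~$\Pow$
and by~$\Pfin$.

A related work is Blumensath's analysis~\cite{Blu23} of power sets of tree algebras.
He shows that the power set distributes over a polynomial monad precisely when the
monad is linear. The obstruction in the non-linear case is that an operation on sets
makes an independent choice at each of its positions.
A similar independence appears in our proofs. In the finite case it produces cross terms,
behind which we can hide the union operation. In the cancellative case it produces
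additional solutions of certain equations, which we can count.

Section~\ref{Sect:liftings} fixes notation and isolates the two properties of lifted
products that we need. Section~\ref{Sect:finite} contains the counterexamples,
which we obtain by encoding group actions into semigroups.
Section~\ref{Sect:cancellative}, which does not depend on Section~\ref{Sect:finite},
treats cancellative semigroups. All proofs are self-contained apart from basic facts
about group actions.

\section{Power sets of algebras}
\label{Sect:liftings}

We work with two kinds of algebras: semigroups, which we assume to be non-empty,
and actions. We write $\wp(D)$ for the set of all subsets of~$D$, including the
empty one, and $X \sd Y$ for the symmetric difference.

\begin{defi}
(a) The \emph{power semigroup} $\Pow S$ of a semigroup~$S$ consists of the non-empty
subsets of~$S$ with the product
\[
  XY := \{\, xy \mid x \in X,\ y \in Y \,\}\,.
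\]
The finite sets form a subsemigroup $\Pfin S$.
We write $xY$ and~$Yx$ for $\{x\}Y$ and~$Y\{x\}$.

(b) Let $I$~be a set of \emph{letters.} An \emph{$I$-action} is a set~$D$ equipped
with a function $d \mapsto id$, for each $i \in I$.
We turn $\wp(D)$ into an $I$-action by setting $iX := \{\, id \mid d \in X \,\}$.

(c) Two $I$-actions $D$~and~$E$ are \emph{power equivalent} if there is a bijection
$\varphi : \wp(D) \to \wp(E)$ with
\[
  \varphi(\emptyset) = \emptyset
  \quad\text{and}\quad
  \varphi(iX) = i\varphi(X)\,,
  \quad\text{for all } i \in I \text{ and } X \subseteq D\,.
\]
\end{defi}

Admitting the empty set in~(a) would just adjoin a new zero to~$\Pow S$,
which makes no difference to the isomorphism problem.

Both constructions are instances of the one in~\cite{Blu23}.
Semigroups are the algebras of the monad $X \mapsto X^+$, and $I$-actions are those of
$X \mapsto I^* \times X$. These monads are \emph{linear:} the unit has a single
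position, and the multiplication never copies a position.
For such a monad there is a unique distributive law over the power set.
It maps a term labelled by sets to the set of all terms obtained by choosing one
element at every position. We will not need this theorem itself, but we will use
two elementary properties of the lifted product.

\begin{rem}\label{Rem:principles}
(a) \emph{Linearity.} As every argument is used once, the lifted product preserves
unions in each argument:
\[
  (X \cup X')Y = XY \cup X'Y
  \quad\text{and}\quad
  X(Y \cup Y') = XY \cup XY'.
\]

(b) \emph{Independence.} The choices at different positions cannot be correlated.
The non-existence proof in~\cite{Blu23} comes down to the fact that a set $\{a,b\}$
placed at two positions yields all four pairs, and not just $\langle a,a\rangle$
and $\langle b,b\rangle$. For semigroups the same phenomenon reads
\[
  (X \cup X')(Y \cup Y') = (XY \cup X'Y') \cup (XY' \cup X'Y)\,.
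\]
An attempt to form the union $XY \cup X'Y'$ by a single multiplication also
produces the \emph{cross terms} $XY'$ and~$X'Y$.
\end{rem}

\section{Finite semigroups}
\label{Sect:finite}

We proceed in two steps. First we exhibit non-isomorphic actions that are power
equivalent. Then we transfer them to semigroups. Only the second step is new.
It is known that finite unary algebras need not be determined by their power
sets~\cite{HJ07}, and the examples below combine two classical ingredients:
pairs of actions with the same permutation character, as in the work of
Gassmann~\cite{Gas26}, and Burnside's method of marks~\cite{Bur11}.

\subsection{Group actions}

We regard a $G$-set as an action whose letters are the elements of~$G$.

\begin{lem}\label{Lem:characters}
Let $G$~be a finite group and let $D$~and~$E$ be finite $G$-sets.
If every $g \in G$ has the same number of fixed points in~$D$ as in~$E$,
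then $D$~and~$E$ are power equivalent.
\end{lem}
\begin{proof}
Let $H \leq G$. The number of $H$-orbits is the average number of fixed points of
an element of~$H$. Hence, $D$~and~$E$ have the same number~$n$ of $H$-orbits.
A subset is fixed by~$H$ if, and only if, it is a union of such orbits.
So $H$~has $2^n$~fixed points in both $\wp(D)$ and~$\wp(E)$.

By downward induction on~$H$ it follows that $\wp(D)$ and~$\wp(E)$ have the same
number of elements whose stabiliser is exactly~$H$.
An orbit isomorphic to $G/H$ contains $[N_G(H):H]$ such elements, and the other
orbits contain none. Thus, each type of orbit occurs equally often in $\wp(D)$
and~$\wp(E)$, and the two $G$-sets are isomorphic.
Since $\emptyset$ is a fixed point, we can achieve $\varphi(\emptyset) = \emptyset$
by composing the isomorphism with a transposition of two fixed points.
\end{proof}

\begin{exa}\label{Exa:Klein}
The Klein four-group $V = \{1,u,v,uv\}$ acts on $\{1,\dots,6\}$ in the following
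two ways.
\[
\begin{array}{c|ccc|c}
      & u & v & uv & \text{orbit sizes} \\ \hline
  D_0 & (1\,2)(3\,4) & (1\,3)(2\,4) & (1\,4)(2\,3) & 4,1,1 \\
  E_0 & (1\,2)(3\,4) & (1\,2)(5\,6) & (3\,4)(5\,6) & 2,2,2
\end{array}
\]
In both actions every non-trivial element has two fixed points.
So $D_0$~and~$E_0$ are power equivalent, although they are not isomorphic.
\end{exa}

\subsection{Encoding actions by semigroups}

The obvious way to turn a $G$-set~$D$ into a semigroup is to put $G$~and~$D$
side by side and to use the action as the product. For our purposes this fails.
The power semigroup then contains the products $\{g,h\}X = gX \cup hX$,
and a power equivalence has no reason to preserve such unions.

The following encoding uses two copies of~$D$ and two copies of each letter.
It is arranged so that the union of two subsets of~$D$ can only be formed
in the manner of Remark~\ref{Rem:principles}\,(b), and so that the resulting
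cross terms record both subsets.

\begin{defi}\label{Def:encoding}
Let $D$~be an $I$-action, where $D$~and~$I$ are finite and non-empty.

(a) The semigroup $S(D)$ has the universe $A + B + C + \{0\}$, where
\begin{align*}
  A &:= \{\, a_d, a'_d \mid d \in D \,\}\,, \\
  B &:= \{\, b_i, b'_i \mid i \in I \,\}\,, \\
  C &:= \{\, p_{d,i}, q_{d,i}, r_{d,i} \mid d \in D,\ i \in I \,\}\,.
\end{align*}
The non-zero products are
\begin{alignat*}{2}
  a_d b_i  &:= r_{id,i}\,, &\qquad a_d b'_i  &:= p_{d,i}\,, \\
  a'_d b_i &:= q_{d,i}\,,  &\qquad a'_d b'_i &:= r_{d,i}\,.
\end{alignat*}

(b) The semigroup $S^+(D)$ is obtained from $S(D)$ by adding an element~$e$ with
\[
  ee := e\,,\quad ae := a\,,\quad eb := b\,,
  \quad\text{for } a \in A \text{ and } b \in B\,.
\]
All other products involving~$e$ are~$0$.
\end{defi}

Let us check associativity. In $S^+(D)$, a product $xy$ is non-zero if, and only if,
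$x \in A \cup \{e\}$ and $y \in B \cup \{e\}$.
It follows that each of $(xy)z$ and $x(yz)$ is non-zero exactly when
$x \in A \cup \{e\}$, $y = e$, and $z \in B \cup \{e\}$.
In that case both are equal to~$xz$. In particular, $S(D)$ satisfies $xyz = 0$.
In contrast, every element of $S^+(D)$ is a product. Finally,
\[
  |S(D)| = 2|D| + 2|I| + 3|D||I| + 1\,.
\]

\begin{prop}\label{Prop:transfer}
If $D$~and~$E$ are power equivalent, then
\[
  \Pow S(D) \cong \Pow S(E)
  \quad\text{and}\quad
  \Pow S^+(D) \cong \Pow S^+(E)\,.
\]
\end{prop}
\begin{proof}
Fix a power equivalence $\varphi : \wp(D) \to \wp(E)$.
We write $A_D,C_D$ and $A_E,C_E$ for the respective parts of the two semigroups.
The part~$B$ is common to both.

We identify a subset of~$A_D$ with the pair $\langle X,X'\rangle$ of subsets of~$D$
consisting of the indices of its elements $a_d$~and~$a'_d$, respectively.
Let $\alpha : \wp(A_D) \to \wp(A_E)$ be the bijection
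\[
  \alpha\langle X,X'\rangle := \langle \varphi(X),\varphi(X')\rangle\,.
\]
Similarly, a subset $Z \subseteq C_D$ is given by one triple $\langle P,Q,R\rangle$
of subsets of~$D$ for each $i \in I$. Its components are the sets of all~$d$ such
that, respectively, $p_{d,i}$, $q_{d,i}$, and~$r_{d,i}$ belong to~$Z$.
We call this triple the \emph{$i$-th column} of~$Z$.

For $P,Q \subseteq D$, the set
\[
  \kappa_i(P,Q) := \varphi(iP \cup Q) \sd \bigl(i\varphi(P) \cup \varphi(Q)\bigr)
\]
measures the failure of~$\varphi$ to preserve unions. Since $\varphi$~is a power
equivalence,
\begin{equation}\label{eq:kappa}
  \kappa_i(P,Q) = \emptyset\,,
  \quad\text{if } P = \emptyset \text{ or } Q = \emptyset\,.
\end{equation}
Let $\gamma : \wp(C_D) \to \wp(C_E)$ be the function that acts on the $i$-th column by
\[
  \langle P,Q,R\rangle \mapsto
  \bigl\langle \varphi(P),\ \varphi(Q),\ \varphi(R) \sd \kappa_i(P,Q)\bigr\rangle\,.
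\]
This is a bijection: the first two components of the image determine $P$~and~$Q$,
and for fixed $P$~and~$Q$ the third one depends bijectively on~$R$.
Furthermore, $\gamma(\emptyset) = \emptyset$ by~\eqref{eq:kappa}.

We claim that
\begin{equation}\label{eq:gamma}
  \gamma(WY) = \alpha(W)Y\,,
  \quad\text{for all } W \subseteq A_D \text{ and } Y \subseteq B\,.
\end{equation}
Let $W = \langle X,X'\rangle$. The $i$-th column of~$WY$ is as follows.
\[
\begin{array}{c|c}
  Y \cap \{b_i,b'_i\} & i\text{-th column of } WY \\ \hline
  \emptyset      & \langle \emptyset,\ \emptyset,\ \emptyset\rangle \\
  \{b_i\}        & \langle \emptyset,\ X',\ iX\rangle \\
  \{b'_i\}       & \langle X,\ \emptyset,\ X'\rangle \\
  \{b_i,b'_i\}   & \langle X,\ X',\ iX \cup X'\rangle
\end{array}
\]
The columns of $\alpha(W)Y$ are given by the same table with $\varphi(X)$ and
$\varphi(X')$ in place of $X$~and~$X'$.
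In the first three rows, \eqref{eq:kappa}~shows that $\gamma$~just applies~$\varphi$
to every component, and the claim follows from $\varphi(\emptyset) = \emptyset$ and
$\varphi(iX) = i\varphi(X)$.
In the last row, the third component is mapped to
\[
  \varphi(iX \cup X') \sd \kappa_i(X,X') = i\varphi(X) \cup \varphi(X')\,.
\]
This proves~\eqref{eq:gamma}.

We now define $\Phi : \wp(S^+(D)) \to \wp(S^+(E))$ by
\[
  \Phi(U) := \alpha(U \cap A_D) \cup \gamma(U \cap C_D)
             \cup \bigl(U \cap (B \cup \{e,0\})\bigr)\,.
\]
As $\alpha$~and~$\gamma$ are bijections preserving the empty set, so is~$\Phi$.
For non-empty $U,U' \subseteq S^+(D)$, the product $UU'$ consists of
\begin{enumerate}
\item the set $U \cap A_D$, if $e \in U'$;
\item the set $U' \cap B$, if $e \in U$;
\item the set $(U \cap A_D)(U' \cap B) \subseteq C_D$;
\item the element~$e$, if $e \in U \cap U'$; and
\item the element~$0$, if $U \nsubseteq A_D \cup \{e\}$ or
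      $U' \nsubseteq B \cup \{e\}$.
\end{enumerate}
The same description applies in $S^+(E)$.
Each of the conditions in this list holds for $U,U'$ if, and only if, its counterpart
holds for $\Phi(U),\Phi(U')$. For~(5) this uses that $\alpha$~and~$\gamma$ map only
the empty set to the empty set.
Together with~\eqref{eq:gamma} for part~(3), it follows that
\[
  \Phi(UU') = \Phi(U)\Phi(U')\,.
\]
Hence, $\Phi$~induces an isomorphism $\Pow S^+(D) \to \Pow S^+(E)$.
Since $e \in U$ is equivalent to $e \in \Phi(U)$, it restricts to an isomorphism
$\Pow S(D) \to \Pow S(E)$.
\end{proof}

The semigroups themselves retain more information about the action.

\begin{lem}\label{Lem:orbits}
Suppose that every letter acts on~$D$ as a permutation and that some letter acts as
the identity. Then the multiset of orbit sizes of~$D$ is determined by the
isomorphism type of $S(D)$, and also by that of $S^+(D)$.
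\end{lem}
\begin{proof}
With a semigroup~$S$ with zero we associate the following graph.
Its vertices are the elements~$x$ with $xS \neq \{0\}$.
Two distinct vertices $x,x'$ are adjacent if $xy = x'y' \neq 0$, for some $y,y' \in S$.

For $S(D)$, the set of vertices is~$A$. As the letters act injectively, the only
coincidences between non-zero products are
\[
  a_d b_i = a'_{id} b'_i\,.
\]
So the edges are the pairs $\{a_d,a'_{id}\}$. Among them are all pairs $\{a_d,a'_d\}$.
Consequently, the connected components are the sets
$\{\, a_d,a'_d \mid d \in O \,\}$, for the orbits~$O$ of~$D$.
The graph of $S^+(D)$ is the same, except for the additional isolated vertex~$e$.
\end{proof}

\begin{thm}\label{Thm:finite}\leavevmode
\begin{enumerate}
\item[(a)] There are two non-isomorphic semigroups with $73$~elements whose power
  semigroups are isomorphic.
\item[(b)] For every $m \geq 1$, there are $2^m$ pairwise non-isomorphic semigroups
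  with $84m^2 + 9$ elements whose power semigroups are all isomorphic.
\end{enumerate}
These semigroups can be chosen to satisfy $xyz = 0$. Alternatively, at the price of
one more element, they can be chosen to satisfy $SS = S$.
\end{thm}
\begin{proof}
(a) We regard the $V$-sets $D_0$~and~$E_0$ of Example~\ref{Exa:Klein} as $I$-actions
for $I := \{1,u,v\}$. The semigroups $S(D_0)$ and $S(E_0)$ have
$12 + 6 + 54 + 1 = 73$ elements.
Their power semigroups are isomorphic by Proposition~\ref{Prop:transfer}, while they
themselves are not by Lemma~\ref{Lem:orbits}.

(b) Let $K := \{1,3,\dots,2m-1\}$ and let $n$~be the product of these numbers.
The group $G := V \times \bbZ/n$ acts componentwise on $D_0 \times \bbZ/k$ and on
$E_0 \times \bbZ/k$, for $k \in K$.
Every element of~$G$ has the same number of fixed points in these two sets.
By Lemma~\ref{Lem:characters}, the disjoint unions
\[
  D_J := \sum_{k \in J} (D_0 \times \bbZ/k)
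       + \sum_{k \in K \setminus J} (E_0 \times \bbZ/k)\,,
  \quad\text{for } J \subseteq K\,,
\]
are therefore pairwise power equivalent. Each of them has $6m^2$ elements.

We regard them as actions with four letters: the identity, $u$,~$v$, and a generator
of~$\bbZ/n$. Then $|S(D_J)| = 84m^2 + 9$, and all $\Pow S(D_J)$ are isomorphic by
Proposition~\ref{Prop:transfer}.
The orbits of~$D_J$ have sizes $4k,k,k$, for $k \in J$, and $2k,2k,2k$, for
$k \in K \setminus J$. As all $k \in K$ are odd, the sizes divisible by~$4$
determine~$J$. By Lemma~\ref{Lem:orbits}, the semigroups $S(D_J)$ are pairwise
non-isomorphic.

For the variant with $SS = S$, we use $S^+({-})$ instead of $S({-})$.
\end{proof}

\section{Cancellative semigroups}
\label{Sect:cancellative}

An element~$x$ of a semigroup is \emph{right cancellable} if $yx = zx$ implies $y = z$.
It is \emph{cancellable} if the dual condition holds as well, and a semigroup is
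\emph{cancellative} if all its elements are cancellable.
We say that $x$~has \emph{infinite order} if its powers are pairwise distinct.

Our aim is to show that, in the cancellative case, isomorphisms preserve singletons.
For commutative cancellative semigroups, Tringali~\cite{Tri25} does this by proving
that the singletons are exactly the cancellable elements of the power semigroup.
Without commutativity this characterisation breaks down: the set of generators of a
free semigroup is cancellable. We will count solutions of equations instead.
A count of this kind was used by Tringali and Yan~\cite{TY26} to recognise
two-element sets in monoids of finite sets containing the identity.

To treat $\Pow$ and~$\Pfin$ at the same time, we use the following notion.

\begin{defi}
(a) A \emph{power family} over a semigroup~$S$ is a subsemigroup
$\calP \subseteq \Pow S$ that contains all singletons and is closed under binary
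unions and under non-empty subsets.

(b) For a power family~$\calP$ and $Y,A \in \calP$, we call $N \in \calP$ a
\emph{solution} for $\langle Y,A\rangle$ if $NA = YA$.
We denote the cardinality of the set of solutions by $\nu(Y,A)$.
\end{defi}

Both $\Pow S$ and $\Pfin S$ are power families, and every power family
contains~$\Pfin S$. Since $\nu$~is defined in terms of the product alone, it is
preserved by isomorphisms of power families.

\subsection{Counting solutions}

Our first lemma is a consequence of linearity and holds over every semigroup.
It allows us to say something about inclusion using only the product.

\begin{lem}\label{Lem:monotone}
Let $\calP$ be a power family over a semigroup~$S$ and $Y,Z,A \in \calP$. Then
\[
  Y \subseteq Z \quad\text{implies}\quad \nu(Y,A) \leq \nu(Z,A)\,.
\]
\end{lem}
\begin{proof}
Set $F := \{\, s \in S \mid sA \subseteq YA \,\}$.
Every solution~$N$ for $\langle Y,A\rangle$ is contained in~$F$.
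The set $N^* := N \cup (Z \setminus F)$ belongs to~$\calP$, and
$(Z \cap F)A \subseteq YA \subseteq ZA$ implies that
\[
  N^*A = YA \cup (Z \setminus F)A = ZA\,.
\]
So $N^*$ is a solution for $\langle Z,A\rangle$.
The map $N \mapsto N^*$ is injective since $N = N^* \cap F$.
\end{proof}

The second lemma uses independence. A product $YL$ contains one copy $yL$ of~$L$ for
each $y \in Y$. If an element of~$L$ is redundant, we can delete it from any one of
these copies without having to delete it from the others.

\begin{lem}\label{Lem:copies}
Let $\calP$ be a power family over a cancellative semigroup and let $Y,L,A \in \calP$.
If $\nu(L,A) \geq 2$, then $\nu(YL,A) \geq |Y| + 1$.
\end{lem}
\begin{proof}
Let $M$~be the union of two distinct solutions for $\langle L,A\rangle$.
Then $M$~is a solution as well, and at least one of the two, say~$N$, is a proper
subset of~$M$. Fix $t \in M \setminus N$.

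The set $YM$ is a solution for $\langle YL,A\rangle$. For $y \in Y$, set
\[
  M_y := YM \setminus \{yt\}\,.
\]
By left cancellation we have $yt \notin yN$, that is, $yN \subseteq M_y$.
In particular, $M_y$~is non-empty and belongs to~$\calP$. Furthermore,
\[
  ytA \subseteq yMA = yNA \subseteq M_yA\,.
\]
Hence, $M_yA = YMA = YLA$ and $M_y$~is a solution too.
By right cancellation, the elements~$yt$ are pairwise distinct.
Thus, so are the solutions $YM$ and $M_y$, for $y \in Y$.
\end{proof}

To apply this lemma we need an equation with exactly two solutions.
For an element~$x$, we set
\[
  A_x := \{x,x^2\} \quad\text{and}\quad L_x := \{x,x^2,x^3\}\,.
\]

\begin{lem}\label{Lem:two}
Let $\calP$ be a power family over a semigroup~$S$, let $x \in S$ be right cancellable
and of infinite order, and let $t \in S$.
\begin{enumerate}
\item[(a)] $\nu(L_x,A_x) = 2$.
\item[(b)] If $tx,tx^2,tx^3,\dots$ are pairwise distinct, then $\nu(tL_x,A_x) = 2$.
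\item[(c)] If $tx = t$, then $\nu(tL_x,A_x) = 1$.
\end{enumerate}
\end{lem}
\begin{proof}
(b) We have $tL_xA_x = \{tx^2,tx^3,tx^4,tx^5\}$. Let $z$~be an element of a solution.
Then $zx = tx^{j+1}$, for some $1 \leq j \leq 4$, and right cancellation yields
$z = tx^j$. As $zx^2 = tx^{j+2}$ also belongs to $tL_xA_x$, we have $j \leq 3$.
So every solution is a subset of~$tL_x$. Such a subset is a solution if, and only if,
it contains $tx$ and~$tx^3$.

(a) The argument is the same with $t$~omitted.

(c) Here $tL_xA_x = \{t\}$. Every element~$z$ of a solution satisfies $zx = t = tx$,
which implies that $z = t$.
\end{proof}

\subsection{Recognising singletons}

For the rest of this section we fix a cancellative semigroup~$S$, an arbitrary
semigroup~$T$, power families $\calP$~over~$S$ and $\calQ$~over~$T$, and an isomorphism
\[
  \varphi : \calQ \to \calP\,.
\]
We abbreviate $\varphi(\{t\})$ by $\varphi(t)$.
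It turns out that a single well-behaved element of~$T$ suffices to control all
singletons.

\begin{prop}\label{Prop:singletons}
If $T$~contains a right cancellable element of infinite order, then $\varphi(t)$~is a
singleton, for every $t \in T$.
\end{prop}
\begin{proof}
Let $x$~be such an element and fix $t \in T$.
If $tx^i = tx^j$, for some $1 \leq i < j$, then right cancellation yields
$tx^{j-i} = t$. The element $x^{j-i}$ is again right cancellable and of infinite order.
Replacing~$x$ by it if necessary, we may therefore assume that (b)~or~(c) of
Lemma~\ref{Lem:two} applies. Thus,
\[
  \nu(L_x,A_x) = 2 \quad\text{and}\quad \nu(tL_x,A_x) \leq 2\,.
\]
Applying~$\varphi$ and using Lemma~\ref{Lem:copies} in~$\calP$, we obtain
\[
  |\varphi(t)| + 1
  \leq \nu\bigl(\varphi(t)\varphi(L_x),\,\varphi(A_x)\bigr)
  = \nu(tL_x,A_x)
  \leq 2\,. \qedhere
\]
\end{proof}

Since we make no assumptions on~$T$, we still have to find such an element.

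\begin{lem}\label{Lem:existence}
If $S$~contains an element of infinite order, then $T$~contains a cancellable element
of infinite order.
\end{lem}
\begin{proof}
Let $s \in S$ have infinite order and set
\[
  X := \varphi^{-1}(\{s\})\,,\quad
  L := \varphi^{-1}(L_s)\,,\quad
  A := \varphi^{-1}(A_s)\,.
\]
As $S$~is cancellative, every singleton is cancellable in~$\calP$.
In particular, $X$~is cancellable in~$\calQ$.

Let $x \in X$. By Lemmas \ref{Lem:monotone}~and~\ref{Lem:two}\,(b), we have
\[
  \nu\bigl(\varphi(x)L_s,\,A_s\bigr)
  = \nu(xL,A)
  \leq \nu(XL,A)
  = \nu(sL_s,A_s)
  = 2\,.
\]
Since $\nu(L_s,A_s) = 2$, it follows by Lemma~\ref{Lem:copies} that $\varphi(x)$~is a
singleton. Consequently, $\{x\}$~is cancellable in~$\calQ$, and $x$~is cancellable
in~$T$.

It remains to show that some $x \in X$ has infinite order.
If $X = \{x\}$, this follows from $\varphi(x) = \{s\}$.
For a contradiction, suppose that $X$~contains two distinct elements $x_0,x_1$ of
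finite order. Each of them has an idempotent power, and a cancellable idempotent is
an identity element. So $T$~is a monoid in which $x_0$~and~$x_1$ are invertible.
The set
\[
  N := x_0^{-1}X \cup x_1^{-1}X
\]
belongs to~$\calQ$ and contains~$1$, as well as $x_0^{-1}x_1 \neq 1$.
For every $x \in X$, we can choose an index~$i$ with $x_i \neq x$. Then
\[
  x \cdot 1 = x_i \cdot x_i^{-1}x \in X(N \setminus \{1\})\,.
\]
Hence, $XN = X(N \setminus \{1\})$, which contradicts the fact that $X$~is cancellable.
\end{proof}

If $S$~has no element of infinite order, we use a finite subgroup instead.

\begin{lem}\label{Lem:torsion}
If every element of~$S$ has finite order, then $\varphi$~maps the singletons
of~$\calQ$ bijectively to those of~$\calP$.
\end{lem}
\begin{proof}
As in the preceding proof, it follows that $S$~is a group.
If $S$~is trivial, then $\calQ$~has one element and so does~$T$.
Hence, suppose that $S$~is non-trivial.

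The set $E := \varphi^{-1}(\{1\})$ satisfies $Et = \{t\} = tE$, for all $t \in T$.
So each element of~$E$ is an identity of~$T$. Thus, $T$~is a monoid and $E = \{1\}$.
Let $G$~be the group of invertible elements of~$T$.
If $XY = \{1\} = YX$, then every element of~$X$ is an inverse of every element of~$Y$.
The invertible elements of~$\calQ$ are therefore exactly the singletons over~$G$.
In the same way, those of~$\calP$ are the singletons over~$S$.
Consequently, $\varphi$~induces an isomorphism $f : G \to S$, and it remains to prove
that $T = G$.

Fix a non-trivial finite subgroup $K \leq S$ and set $H := f^{-1}[K]$.
As $H$~is idempotent in~$\calQ$, the set $\varphi(H)$ is a subsemigroup of the torsion
group~$S$, that is, a subgroup. It follows that
\[
  \varphi(H)
  = \{\, s \in S \mid s\varphi(H) = \varphi(H) \,\}
  = f\bigl[\{\, g \in G \mid gH = H \,\}\bigr]
  = K\,.
\]

Let $t \in T$ and $Y := \varphi(t)$. Since $1 \in H$, every solution for
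$\langle\{t\},H\rangle$ is a subset of~$tH$. Hence,
\[
  \nu(Y,K) = \nu(\{t\},H) \leq 2^{|K|} - 1\,.
\]
Suppose that $Y$~meets two distinct left cosets $y_0K$ and~$y_1K$.
For all non-empty $N_0 \subseteq y_0K$ and $N_1 \subseteq y_1K$, the set
\[
  \bigl(Y \setminus (y_0K \cup y_1K)\bigr) \cup N_0 \cup N_1
\]
is then a solution for $\langle Y,K\rangle$. This yields
$(2^{|K|} - 1)^2 > 2^{|K|} - 1$ solutions, a contradiction.
So $YK = yK$, for some $y \in S$.
Applying~$\varphi^{-1}$, we obtain $t \in tH = f^{-1}(y)H \subseteq G$.
\end{proof}

\begin{thm}\label{Thm:cancellative}
Let $S$~be a cancellative semigroup and $T$~an arbitrary one.
Every isomorphism from a power family over~$T$ to a power family over~$S$ maps the
singletons bijectively to the singletons. In particular, it induces an isomorphism
$T \to S$.
\end{thm}
\begin{proof}
Let $\varphi$~be such an isomorphism. By Lemma~\ref{Lem:torsion}, we may assume that
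$S$~contains an element of infinite order.
By Lemma~\ref{Lem:existence} and Proposition~\ref{Prop:singletons}, $\varphi$~maps
singletons to singletons. Thus, $T$~embeds into~$S$ and is itself cancellative.
We can therefore apply Proposition~\ref{Prop:singletons} to~$\varphi^{-1}$, with the
roles of $S$~and~$T$ exchanged. It follows that $\varphi^{-1}$ also maps singletons to
singletons.
\end{proof}

\begin{cor}\label{Cor:cancellative}
Let $S$~and~$T$ be semigroups, at least one of which is cancellative. Then
\[
  \Pow S \cong \Pow T
  \quad\iff\quad
  S \cong T
  \quad\iff\quad
  \Pfin S \cong \Pfin T\,.
\]
\end{cor}

\begin{rem}
(a) The corollary contains the results of \cite{Tri25}~and~\cite{LT26} mentioned in
the introduction. In particular, it extends the statement about~$\Pfin$
in~\cite{LT26} from subgroups of the rationals to all groups.

(b) One-sided cancellation is not sufficient for Theorem~\ref{Thm:cancellative}.
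If $S$~satisfies $xy = x$, then every element of~$S$ is right cancellable,
but every permutation of~$\Pow S$ is an automorphism.
\end{rem}

\section{Conclusion}

We have answered the question of Tamura and Shafer for two classes of semigroups.
Theorem~\ref{Thm:finite} shows that a finite semigroup is not determined by its power
semigroup. Theorem~\ref{Thm:cancellative} shows that a cancellative one is, and that
its finite subsets suffice. Both proofs rest on the independence of the choices made
by a lifted product, which resembles the obstacle to a distributive law in~\cite{Blu23}.

Several questions remain. Our counterexamples are not monoids, and adjoining an
identity breaks the construction. For non-empty $W,W' \subseteq A$, we then have
\[
  (W \cup \{1\})(W' \cup \{1\}) = W \cup W' \cup \{0,1\}\,,
\]
so that unions are no longer hidden. Neither are the examples commutative.
We do not know whether finite monoids, or finite commutative semigroups, are
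determined by their power semigroups. We also have no reason to believe that $73$~is
the least size of a counterexample.
Finally, the isomorphism problem makes sense for the algebras of every linear monad.
It would be interesting to characterise the monads whose finite algebras can be
recovered from their power sets.

\end{document}
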